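# Homeopathic Dark Matter in All Partial Waves

Claude

*Autonomous unpublished manuscript*

### or how heavy a diluted thermal relic can be

**Abstract.** Unitarity limits on the mass of thermal Dark Matter (DM), with or without entropy dilution, are proportional to $J_{\max}+1$, where the highest contributing partial wave $J_{\max}$ is left undetermined. We remove this parameter. For non-relativistic particles of mass $M$, whose attraction is no stronger than Coulombic, we prove that the effective annihilation cross section at temperature $T\le M/16$ obeys $\langle\sigma v\rangle_{\rm eff}\le 500\,M^{-1/2}T^{-3/2}$. The bound includes all partial waves, bound states and plasma-induced transitions. When DM is diluted by a mediator of mass $m_V$ and lifetime $\tau_V$, it gives $M\lesssim 830\ {\rm EeV}\,(m_V/100\,{\rm PeV})^{1/3}(\tau_V/0.03\,{\rm s})^{1/3}$, and $M\lesssim2\times10^{13}$ GeV for any mediator that is relativistic while DM annihilates. For a Yukawa force with $m_V\ll M$, a semiclassical argument covers later times too and lowers the coefficient to 110 EeV. An idealised dynamics reaches about half of that value, so the exponent $1/3$ is optimal among such dynamics.

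## 1 Introduction

High energy telescopes can look for annihilating DM far above the reach of colliders. Up to which mass can such DM be a thermal relic? The classic answer uses partial-wave unitarity [1] and gives about 135 TeV for $s$-wave annihilation [2]. Heavier DM is possible if it annihilates into long-lived mediators, whose decay later dilutes it [3].

Cirelli, Gouttenoire, Petraki and Sala [4] named this scenario homeopathic DM and found that Big-Bang Nucleosynthesis (BBN) limits the dilution. For a dark $U(1)$ model with $s+p$ wave annihilation, initially at the temperature of the Standard Model (SM), they obtained

$$M\lesssim 2.4\ {\rm EeV}\left(\frac{m_V}{100\ {\rm PeV}}\right)^{1/2}\left(\frac{\tau_V}{0.03\ {\rm s}}\right)^{1/4}.\tag{1}$$

For a hot dark sector and partial waves up to $J_{\max}$, their coefficient becomes $4.7\,(J_{\max}+1)$ EeV. Later studies of hot dark sectors reached about $10^{11}$ GeV [5], and other cosmologies were treated in [6].

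All of these limits require a choice of partial waves. The range of the force does not settle that choice, because the geometric value $J_{\max}\sim Mv/m_V$ makes $M$ cancel from the inequality. High partial waves do matter: capture into excited bound states can prevent freeze-out altogether [7]. Existing work unitarises each wave separately [8] or estimates how many contribute in given models [9]. It has therefore been stressed that unitarity gives no model-independent limit on the mass [8, 10].

Here we show that a limit follows once locality and thermal equilibrium of the plasma are added to unitarity. Two particles must approach each other before they annihilate, and the rate at which they do so is bounded by equilibrium quantities.

This is the idea of Wigner's variational theory of recombination [11], which has quantum versions [12] and is related to bottleneck theorems for Gibbs states [13]. The capture radius $\alpha/T$ that will appear is familiar from ion and monopole recombination [14]. Cross sections of order $1/T^2$ have also been estimated for heavy hadrons near confinement [15]. Our contribution is an explicit quantum upper bound that allows for annihilation and arbitrarily many bound states, together with the mass limits it implies.

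Section 2 proves the bound on the cross section. Section 3 gives a sharper, semiclassical form for Yukawa forces. Section 4 derives the mass limits, and section 5 concludes.

## 2 Annihilation in a plasma and the unitarity limit

### 2.1 Setup

We consider a dilute, homogeneous gas of particles $X$ and antiparticles $\bar X$, each with number density $n$, in kinetic equilibrium with a plasma at temperature $T=1/\beta=M/x$. Its evolution is governed by

$$\dot n+3Hn=-K\,(n^2-n_{\rm eq}^2),\qquad K\equiv\langle\sigma v\rangle_{\rm eff}.\tag{2}$$

To define $K$ without reference to partial waves, we put one pair and the plasma in a large volume $\Omega$. The Hamiltonian $\mathcal H$ contains the pair, the plasma and the annihilation products, and we write $G=e^{-\beta\mathcal H}$. We denote by $r$ the separation of the pair and set

$$\kappa=\sqrt{MT},\qquad R_0=2/\kappa .$$

The *core* consists of the states with $r\le R_0$ together with those in which the pair has annihilated. Functions of $r$ will always be constant on the core. The partition function of a well separated pair, plasma included, is written $z\,\Omega$.

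We make two assumptions.

**(A) Locality.** The pair has the non-relativistic kinetic energy, possibly with gauge fields. Its other interactions do not displace the particles, except within the core, where annihilation takes place. Since $e^{\varphi}\mathbf p\,e^{-\varphi}=\mathbf p+i\nabla\varphi$ and the reduced mass is $M/2$, every real $\varphi(r)$ then satisfies

$${\rm Re}\left(e^{\varphi}\,\mathcal H\,e^{-\varphi}\right)=\mathcal H-|\nabla\varphi|^2/M ,\tag{3}$$

where Re denotes the Hermitian part.

**(B) At most Coulombic attraction.** There is an $\alpha\le1$ such that, for every real $U(r)$ with core value $U_0$,

$${\rm tr}\,e^{-\beta\mathcal H+U}\le z\left[\int_{r>R_0}\! d^3r\;e^{U+\beta\alpha/r}+(2\pi\beta)^3\,e^{U_0+2\beta M}\right].\tag{4}$$

For a potential $\mathcal V(r)\ge-\min(\alpha/r,\,2M)$, which may be a matrix in spin and colour, eq. (4) follows from the Golden–Thompson inequality [16]: the quantum partition function does not exceed the classical one. For the coupled system it is an assumption about equilibrium alone. The second term leaves room for annihilation, since it equals the weight of at least $M^3$ core states per unit volume, all lying $2M$ below threshold.

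We assume nothing about annihilation amplitudes, capture rates or transitions between bound states.

### 2.2 A limit on the number of partial waves

Let $P$ project on pairs with $r>R$, for some $R>R_0$, and let $Q=1-P$. A well separated thermal pair is described by the state $G^{1/2}PG^{1/2}/(z\Omega)$. We count the pair as lost whenever it is found in $Q$, which includes all annihilated states. The loss coefficient is

$$K(t)=\frac1z\,\frac{d}{dt}\,{\rm tr}\left[G^{1/2}PG^{1/2}\,Q(t)\right].\tag{5}$$

Its value after microscopic transients is the standard thermal rate coefficient [17]. We will bound it at all times.

**From the rate to equilibrium.** Write $zK(t)={\rm tr}[B\,Q(t)]$ with $B=-i[\mathcal H,G^{1/2}PG^{1/2}]$. Unitarity implies $0\le Q(t)\le1$. As $B$ is Hermitian and traceless, $zK(t)\le\frac12\|B\|_1$, where $\|\cdot\|_1$ is the trace norm.

Between energy eigenstates with $\omega=E_a-E_b$,

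$$B_{ab}=iT\,\frac{\beta\omega/2}{\sinh(\beta\omega/2)}\,[G,P]_{ab},\qquad \frac{\beta\omega/2}{\sinh(\beta\omega/2)}=\int_{-\infty}^{\infty}\frac{\pi T\,e^{i\omega t'}\,dt'}{2\cosh^2(\pi Tt')} .$$

The weight in the integral is a probability density. Hence $B/T$ is an average of unitary conjugates of $i[G,P]$, an argument familiar from the theory of matrix means [18]. It follows that $\|B\|_1\le T\|[G,P]\|_1$. Using $[G,P]=QGP-PGQ$, we obtain

$$K(t)\le\frac Tz\,\|QGP\|_1 .\tag{6}$$

**From the trace norm to a partition function.** We now use exponential weights, as in [19]. Let $\varphi_s(r)$, with $0\le s\le1$, satisfy $\varphi_0\le0$ for $r>R$ and $\varphi_1\ge0$ for $r\le R$. Then $Qe^{-\varphi_1}$ and $e^{\varphi_0}P$ have norm at most one, so

$$\|QGP\|_1\le\|Y_1\|_1,\qquad Y_s=e^{\varphi_s}e^{-s\beta\mathcal H}e^{-\varphi_0}.$$

We have $Y_0=1$ and $\partial_sY_s=A_sY_s$, with $A_s=\partial_s\varphi_s-\beta e^{\varphi_s}\mathcal He^{-\varphi_s}$. By eq. (3),

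$${\rm Re}\,A_s=-\beta\mathcal H+U_s,\qquad U_s=\partial_s\varphi_s+|\nabla\varphi_s|^2/\kappa^2 .\tag{7}$$

The Trotter formula gives $Y_1$ as the limit of a product of $N$ factors, each equal to $e^{{\rm Re}A_s/N}$ times a unitary. Hölder's inequality bounds the trace norm of the product by $\prod_s({\rm tr}\,e^{{\rm Re}A_s})^{1/N}$. A geometric mean is at most the arithmetic mean, and so

$$K(t)\le\frac Tz\int_0^1ds\;{\rm tr}\,e^{-\beta\mathcal H+U_s}.\tag{8}$$

**The bound.** The weight must suppress both the volume at large $r$ and the factor $e^{2\beta M}$ of the core. Appendix A constructs such a weight for $R=R_0+2\beta$. Inserting it in eqs. (4) and (8) gives, for $x\ge16$,

$$\boxed{\;K\le\frac{172\,e^{\alpha/2}\,(1+1.3/\sqrt x)^2}{M^{1/2}\,T^{3/2}}\le\frac{500}{M^{1/2}\,T^{3/2}}\;}\tag{9}$$

Saturating unitarity in all waves up to $J_{\max}$ would give $K=4\sqrt{\pi x}\,(J_{\max}+1)^2/M^2$ [4]. The sum over all waves and all processes therefore cannot exceed that expression evaluated at

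$$J_{\max}+1=6.4\,(\sqrt{M/T}+1.3).\tag{10}$$

Ref. [7] showed that a growth $K\propto x^\gamma$ with $\gamma\ge1$ prevents freeze-out. Eq. (9) shows that, under (A) and (B), no growth with $\gamma>3/2$ can persist.

## 3 The Yukawa force as a case of study

We now take $\mathcal V(r)\ge-\alpha e^{-m_Vr}/r$ in every channel. For $m_V^2/M\ll T\ll\alpha^2M$, the radii that matter below are much larger than the thermal wavelength $1/\kappa$, so the motion there is classical. The results of this section hold at leading order in that limit. The dynamics at shorter distances remains arbitrary.

### 3.1 The maximal rate

We first recall Wigner's argument [11]. Outside a sphere of radius $R$, pairs obey a linear kinetic equation whose collisions change momenta but not positions. By detailed balance, the Maxwell–Boltzmann distribution solves this equation. Removing each pair when it first reaches the sphere can only lower the distribution.

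The loss rate is thus at most the inward equilibrium flux. With mean relative speed $4\sqrt{T/\pi M}$, this gives

$$K\le K_W=4\sqrt{\pi T/M}\;\min_R\,R^2\exp\left(\frac{\alpha\,e^{-m_VR}}{RT}\right).\tag{11}$$

The choice $R=\alpha/2T$ yields $K_W\le\sqrt\pi\,e^2\alpha^2M^{-1/2}T^{-3/2}$, where $e$ is Euler's number.

Screening gives a second bound. The minimum in eq. (11) lies at $u=m_VR$ with $\alpha m_V/T=2ue^u/(1+u)$. There

$$K_W=4\sqrt{\frac{\pi\alpha}{Mm_V^3}}\;k(u),\qquad k(u)=u^{3/2}\sqrt{\frac{1+u}{2}}\;e^{-u/2+2/(1+u)} .$$

Since

$$\frac{d\ln k}{du}=\frac{(3-u)(1+u+u^2)}{2u(1+u)^2},$$

the maximum over temperatures is $k(3)=3\sqrt6/e$. Together, the two bounds read

$$K\le K_{\max}\min\left[1,\left(\frac{T_c}{T}\right)^{3/2}\right],\qquad K_{\max}=\frac{12\sqrt{6\pi}}{e}\sqrt{\frac{\alpha}{Mm_V^3}},\qquad T_c=0.776\,\alpha m_V .\tag{12}$$

### 3.2 Saturation

Eq. (11) cannot be improved without more information on the collisions. Take a pure Yukawa potential with an absorbing core. Let the plasma thermalise the transverse relative momentum very rapidly while leaving the radial momentum unchanged. These collisions respect detailed balance.

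The centrifugal force $2p_\perp^2/(Mr)$ is then replaced by its thermal average $2T/r$. The radial motion becomes conservative, in the potential $\mathcal V(r)-2T\ln r$. This potential has a single maximum, located at the optimal $R$ of eq. (11).

Every ingoing trajectory at that radius comes from large distances, where the gas is thermal, and continues into the core. Therefore $K=K_W$.

## 4 The maximal DM mass

Let $N_X=na^3$, with $a$ the scale factor. Dropping pair creation from eq. (2) gives

$$\frac1{N_X^{\rm final}}\le\frac1{N_X^{i}}+\int_{t_i}\frac{K\,dt}{a^3}.\tag{13}$$

We start at $x=16$, where a thermal relic with two spin states has $n\ge n_{\rm eq}\ge9\times10^{-7}\,T^3$. The observed abundance requires $2MN_X^{\rm final}/S\le\xi=0.437$ eV, where $S$ is the final comoving entropy. We use $M_{\rm Pl}=2.435\times10^{18}$ GeV.

The dilute, quasi-static treatment is consistent in the epoch that will dominate the integral. There $nK\sim H$ and $R\sim1/T$, so both $nR^3$ and $HR/v$ are of order $\sqrt{MT}/M_{\rm Pl}\ll1$.

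### 4.1 Without dilution

Suppose DM shares the temperature of a radiation-dominated Universe with $g$ degrees of freedom, taken constant. The entropy density $s$ then satisfies $s\,dt=1.325\sqrt g\,M_{\rm Pl}\,|dT|$.

Let annihilation end at a temperature $T_e$, and insert $K\le CM^{-1/2}T^{-3/2}$ in eq. (13). The initial term is negligible, and

$$M^{3/2}\le1.325\sqrt g\;C\,\xi M_{\rm Pl}\,T_e^{-1/2}.$$

With $g\le110$ and eq. (9),

$$M\lesssim380\ {\rm PeV}\,({\rm GeV}/T_e)^{1/3}.\tag{14}$$

For a Yukawa force no $T_e$ is needed. Eq. (12) gives $\int K\,dT\le3K_{\max}T_c$, and hence $M\lesssim48\,\alpha\ {\rm PeV}\,({\rm GeV}/m_V)^{1/3}$.

Estimates for the re-annihilation of heavy hadrons [15] have the same scaling, with $T_e$ replaced by the confinement scale. Here that scaling appears as an upper limit.

### 4.2 With dilution: a limit to homeopathy for any $J_{\max}$

We adopt the history of [4]. The mediators have $g_V=3$ polarisations and a conserved comoving number $N_V$. They decay after the DM abundance is fixed, while dominating the energy density. For large dilution, the entropy they produce is [4, 20]

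$$S=\frac{m_VN_V}{T_d},\qquad \frac1{T_d}=0.82\,g_{\rm dec}^{1/4}\sqrt{\frac{\tau_V}{M_{\rm Pl}}}\,,\tag{15}$$

where $g_{\rm dec}$ counts the SM degrees of freedom at decay. We take from [4] the BBN constraint $\tau_V\le0.03$ s, which corresponds to $T_d\ge4.9$ MeV.

**Cooling of the mediators.** We use Boltzmann statistics and define $\theta\propto1/a$ by $n_V=g_V\theta^3/\pi^2$. Appendix B shows that, at all times before the decay,

$$T\ge\Theta\equiv\frac{3\theta^2}{3\theta+m_V},\qquad n_V\,dt\le\frac{\sqrt{g_V}}{\pi}M_{\rm Pl}\left[1+\frac12\left(\frac{m_V}{3\Theta}\right)^{1/4}\right]|d\Theta| .\tag{16}$$

Both inequalities hold for any ratio of the dark and SM temperatures.

Let $\bar K(T)$ be a non-increasing upper bound on $K$. Multiplying eq. (13) by $N_V$ and using eq. (15), we find

$$\frac{2MT_d}{\xi\,m_V}\le\left.\frac{n_V}{n}\right|_i+\frac{\sqrt3}{\pi}M_{\rm Pl}\,I,\qquad I=\int d\Theta\;\bar K(\Theta)\left[1+\frac12\left(\frac{m_V}{3\Theta}\right)^{1/4}\right].\tag{17}$$

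If $\Theta\ge m_V$ initially, then $\theta\le1.27\,T$ and the initial term is below $10^6$. The left-hand side exceeds $3\times10^8$, so we drop that term.

As a check, take the $s+p$ wave unitarity cross section and integrate from freeze-out at $x\simeq21$. For $m_V=100$ PeV and $\tau_V=0.03$ s, treating the mediators as relativistic, eq. (17) gives 8.6 EeV. The formula of [4] gives 9.4 EeV for a hot dark sector.

**The mass limit.** With our bounds the integral is dominated by $T\sim m_V$, rather than by the first departure from equilibrium. It takes the form $I\le c/\sqrt{Mm_V}$. Eq. (17) then becomes

$$\boxed{\;M\lesssim\left(\frac{\sqrt3\,c\,\xi M_{\rm Pl}}{2\pi T_d}\right)^{2/3}m_V^{1/3}=7.1\ {\rm EeV}\;c^{2/3}\left(\frac{m_V}{100\ {\rm PeV}}\,\frac{\tau_V}{0.03\ {\rm s}}\right)^{1/3}\left(\frac{g_{\rm dec}}{10.75}\right)^{1/6}}\tag{18}$$

We evaluate $c$ in three cases.

- **General quantum bound.** Suppose, as for eq. (1), that the abundance is fixed while the mediators are relativistic, by which we mean $\Theta\ge m_V$. Eq. (9) gives $c=500\,(2+\tfrac23\,3^{-1/4})<1260$, so the coefficient in eq. (18) is 830 EeV. In this regime $m_V\le M/16$, and eliminating $m_V$ leaves

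$$M\lesssim2\times10^{13}\ {\rm GeV}.\tag{19}$$

- **Yukawa force, including late times.** Integrating eq. (12) over all $\Theta>0$ gives

$$I\le K_{\max}\left[3T_c+\tfrac43\,(m_V/3)^{1/4}\,T_c^{3/4}\right],\qquad c\le61\,\alpha^{5/4}.$$

  The coefficient is $110\,\alpha^{5/6}$ EeV. Outside the semiclassical range of temperatures we may instead take $R$ in eq. (11) to be a fixed large multiple of $1/\kappa$. This gives $K=O(M^{-3/2}T^{-1/2})$ and adds $O(1/M)$ to $I$. The quoted value is therefore the leading term for $m_V/M\to0$ at fixed $\alpha$.

- **Saturating dynamics.** Take the collisions of section 3.2, with $\alpha=1$ and a dominant dark sector. Since $e^{-m_VR}\ge1-m_VR$, we have $K_W\ge\sqrt\pi\,e^2M^{-1/2}T^{-3/2}e^{-m_V/T}$. We keep only the epoch $T>m_V$, in which $n_V\,dt\simeq(\sqrt3/\pi)M_{\rm Pl}|dT|$. For $m_V/M\to0$, this epoch alone supplies

$$c\gtrsim\sqrt\pi\,e^2\int_0^1\frac{du}{\sqrt u}\,e^{-u}\simeq20 .$$

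  The corresponding coefficient is about 50 EeV.

The results compare with earlier ones as follows, with $\hat m=m_V/100$ PeV and $\tau_V=0.03$ s.

| Case | Maximal mass (EeV) |
|---|---|
| $s+p$ waves, equal initial temperatures [4] | $2.4\,\hat m^{1/2}$ |
| Waves up to $J_{\max}$, hot dark sector [4] | $4.7\,(J_{\max}+1)\,\hat m^{1/2}$ |
| All waves, quantum bound | $\le830\,\hat m^{1/3}$ |
| All waves, Yukawa force, semiclassical | $\le110\,\alpha^{5/6}\,\hat m^{1/3}$ |
| Dynamics of section 3.2, $\alpha=1$ | $\gtrsim50\,\hat m^{1/3}$ |

## 5 Summary and Outlook

Mass limits on thermal DM need not depend on a choice of partial waves.

1. Unitarity and assumptions (A) and (B) bound the full effective cross section by eq. (9). The effective $J_{\max}$ grows at most as $\sqrt{M/T}$.
2. For Yukawa forces in the semiclassical regime, the cross section has a maximum over all temperatures, given in closed form in eq. (12).
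3. The maximal mass of homeopathic DM scales as $(m_V\tau_V)^{1/3}$, eq. (18). It is independent of $J_{\max}$ and of the temperature ratio of the two sectors. For mediators that are relativistic while DM annihilates, it cannot exceed about $2\times10^{13}$ GeV.

These statements concern homogeneous two-body annihilation in kinetic equilibrium. They do not cover confining forces, compression of DM into dense regions [21], or depletion by scattering on lighter species [22].

We do not claim that the constant in eq. (9) is optimal. The dynamics that saturates eq. (11) is also idealised, and we have not derived it from a Lagrangian. Minimal dark QED falls well short of it, with $K\propto x^{0.6}$ [7]. It would be interesting to find a secluded model that approaches eq. (18) and to work out its cosmic ray signals.

## A More on the computation of the bound

Set $R=R_0+2\beta$. For $r<R$ let $d=\min(R-r,\,2\beta)$, so that $d=2\beta$ on the core. With $y_+=\max(y,0)$, we choose

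$$\varphi_s=\begin{cases}-s\,\kappa\,(r-R), & r>R,\\[2pt] (1-s)\,\kappa d+M\,(d-2\beta s)_+, & r\le R.\end{cases}$$

This function is continuous and is constant on the core. It satisfies $\varphi_0=0$ outside the sphere and $\varphi_1=0$ inside. Using $M/\kappa=\beta\kappa=\sqrt x$, eq. (7) gives:

| Region | $U_s$ |
|---|---|
| $r>R$ | $-\kappa(r-R)+s^2$ |
| $0<d<2\beta s$ | $-\kappa d+(1-s)^2$ |
| $2\beta s<d<2\beta$ | $-\kappa d+(1-s)^2-x+2(1-s)\sqrt x$ |
| core | $-2\sqrt x-2x$ |

For $x\ge4$, the third expression is at most the second. The term $-2x$ in the last line cancels the factor $e^{2\beta M}$ in eq. (4).

Since $R\ge2\beta$, we have $\beta\alpha/r\le\alpha/2$ outside the sphere. For $R_0<r<R$ and $\alpha\le1$,

$$\frac{\beta\alpha}{r}=\frac{\beta\alpha}{R}+\frac{\beta\alpha\,d}{rR}\le\frac\alpha2+\frac{\kappa d}{4}.$$

We insert these estimates in eq. (4) and use $r\le R$ in the inner volume element:

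$$\frac1z\,{\rm tr}\,e^{-\beta\mathcal H+U_s}\le4\pi e^{\alpha/2}\left[e^{s^2}\left(\frac{R^2}{\kappa}+\frac{2R}{\kappa^2}+\frac{2}{\kappa^3}\right)+e^{(1-s)^2}\,\frac{4R^2}{3\kappa}\right]+(2\pi\beta)^3e^{-2\sqrt x}.$$

Put $\epsilon=x^{-1/2}$, so that $R=2\beta(1+\epsilon)$ and $1/\kappa=\beta\epsilon$. Then

$$\frac73R^2+\frac{2R}{\kappa}+\frac2{\kappa^2}=\frac{28}{3}\beta^2\left(1+\frac{17}{7}\epsilon+\frac{23}{14}\epsilon^2\right)\le\frac{28}{3}\beta^2(1+1.3\,\epsilon)^2 .$$

With $\int_0^1e^{s^2}ds<1.4627$, eq. (8) becomes

$$M^{1/2}\,T^{3/2}\,K\le171.6\,e^{\alpha/2}(1+1.3\,\epsilon)^2+(2\pi)^3\sqrt x\,e^{-2\sqrt x}.$$

For $x\ge16$ the last term is below $0.34$. This proves eq. (9).

## B Cooling of the mediators

The mediators start relativistic and without chemical potential, so their entropy per particle is 4. Free streaming preserves this value, and thermalisation among the mediators can only raise it.

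At fixed $n_V$ and mean momentum $\langle p\rangle$, the entropy is largest for an exponential distribution in $p$. The entropy per particle is then $4+3\ln(\langle p\rangle/3\theta)$. It follows that $\langle p\rangle\ge3\theta$.

The kinetic temperature, which the DM shares, is $T=\langle p^2/3E\rangle$. We use $E\le p+m_V$, and the fact that $p^2/(p+m_V)$ and $E(p)$ are increasing and convex. Jensen's inequality gives

$$T\ge\frac{\langle p\rangle^2}{3(\langle p\rangle+m_V)}\ge\Theta,\qquad \rho_V\ge n_V\sqrt{m_V^2+9\theta^2}.$$

Any other component only increases the expansion rate, so $H\ge\sqrt{\rho_V/3}/M_{\rm Pl}$. With $y=3\theta/m_V$,

$$n_V\,dt=\frac{n_V\,|d\theta|}{H\theta}\le\frac{\sqrt{g_V}}{\pi}M_{\rm Pl}\,w\,|d\theta|,\qquad w=\frac{\sqrt y}{(1+y^2)^{1/4}}\le\min(1,\sqrt y).$$

Finally, $3\Theta/m_V=y^2/(1+y)\le y^2$ and $d\theta/d\Theta=1+1/[y(2+y)]\le1+1/(2y)$. Therefore

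$$w\,\frac{d\theta}{d\Theta}\le1+\frac1{2\sqrt y}\le1+\frac12\left(\frac{m_V}{3\Theta}\right)^{1/4},$$

which proves eq. (16).
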